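\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Counterexamples for highly regular embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A continuous map to a vector space is \emph{$k$-regular} if the images of any $k$ distinct points are linearly independent. Write $\alpha$ for the binary digit sum. Blagojevi\'c, L\"uck \& Ziegler (2016) stated that a $k$-regular map $\RR^d\to\RR^N$ requires $N\ge d(k-\alpha(k))+\alpha(k)$, which for $k=4$ means $N\ge 3d+1$. Their proof was later found to be invalid. We show that the bound itself is false, by an unbounded amount:
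\begin{quote}
\emph{For every $d\ge1$ there is a $4$-regular map $\RR^d\to\RR^{3d+5-\alpha(d)}$.}
\end{quote}
We also construct complex $4$-regular maps $\CC^m\to\CC^{3m+5-\lfloor\alpha(m+1)/2\rfloor}$. This disproves the conjecture of Buczy\'nski, Januszkiewicz, Jelisiejew \& Micha{\l}ek (2019) that a complex $k$-regular map $\CC^m\to\CC^N$ exists if and only if $N\ge m(k-1)+1$. The examples are quadratic maps on spheres.

In the opposite direction, we consider $C^2$ maps whose $k$-regularity survives small perturbations. For every even $k$ and infinitely many $d$, the least target dimension of such a map is $(k-1)d+O(k^2)$, whatever the value of $\alpha(k)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

How many continuous functions on $\RR^d$ are needed if their span is to interpolate arbitrary data at any $k$ points? Equivalently, what is the least $N$ for which there is a $k$-regular map $\RR^d\to\RR^N$? The problem goes back to Borsuk~\cite{borsuk}. Cohen \& Handel~\cite{cohen-handel} for $d=2$, and Chisholm~\cite{chisholm} for $d$ a power of~$2$, proved that
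\begin{equation}\label{eq:BLZ}
N\ \ge\ d(k-\alpha(k))+\alpha(k),
\end{equation}
where $\alpha(k)$ is the sum of the binary digits of~$k$. Blagojevi\'c, L\"uck \& Ziegler~\cite[Theorem~2.1]{BLZ} stated~\eqref{eq:BLZ} for all~$d$. Together with Cohen and Crabb they later found that the proof rests on an incorrect result of Hung, and they replaced~\eqref{eq:BLZ} by weaker bounds~\cite{BCCLZ}. This left open whether~\eqref{eq:BLZ} holds.

There was good evidence for it. It is true and sharp for $k\le3$. Buczy\'nski, Januszkiewicz, Jelisiejew \& Micha{\l}ek~\cite{BJJM} constructed $k$-regular maps with $N=d(k-1)+1$ for $k\le9$, which is exactly the value in~\eqref{eq:BLZ} for $k=4$ and $k=8$. They knew of the gap in the proof and considered the bound highly probable. Our first result, Theorem~\ref{thm:real} below, shows that it fails:
\begin{quote}
\emph{For every $d\ge1$ there is a $4$-regular map $\RR^d\to\RR^{3d+5-\alpha(d)}$. For odd $d$ one dimension fewer suffices.}
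\end{quote}
Thus~\eqref{eq:BLZ} is false for $k=4$ and almost all~$d$. The smallest counterexample we obtain is a $4$-regular map $\RR^{15}\to\RR^{45}$.

\smallskip

For linear independence over~$\CC$, a complete answer was conjectured in~\cite[Section~1.2]{BJJM}: a continuous complex $k$-regular map $\CC^m\to\CC^N$ should exist if and only if $N\ge m(k-1)+1$. This inequality is necessary when $k$ is a prime, by a theorem of Blagojevi\'c, Cohen, L\"uck \& Ziegler~\cite{BCLZ}. Theorem~\ref{thm:complex} disproves the conjecture at the first composite value of~$k$:
\begin{quote}
\emph{For every $m\ge1$ there is a complex $4$-regular map}
\[\CC^m\to\CC^{3m+5-\lfloor\alpha(m+1)/2\rfloor}.\]
\end{quote}

\smallskip

So the binary digits of $d$ can lower the target dimension. Formula~\eqref{eq:BLZ} suggests a much larger saving, of order $(\alpha(k)-1)d$, from the binary digits of~$k$. For even $k$, Theorem~\ref{thm:stable} rules out such a saving for maps whose regularity is stable under perturbation:
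\begin{quote}
\emph{Let $k\ge4$ be even and $d=2^t+k/2-1$ with $2^t\ge k-2$. Then there is no stably $k$-regular map $\RR^d\to\RR^N$ for $N\le(k-1)d-k^2$.}
\end{quote}
The leading term is optimal. Our counterexamples are confined to $k=4$, and we do not know whether the last result holds without the stability hypothesis.

\smallskip

The constructions draw on earlier work in several places. The dyadic scheme behind Lemma~\ref{lem:hermitian} is a version of the bilinear maps of Milgram~\cite{milgram} and Lam~\cite{lam}; we prove it in the form we need. The correction term in Lemma~\ref{lem:correction} uses a form of the Hopf map that is known from work on the level of projective spaces~\cite{pfister-stolz}. It is placed in triangular position, as is the cubic term in Norfolk's totally skew embeddings~\cite{norfolk}. Nonsingular bilinear maps were applied to skew embeddings by Ghomi \& Tabachnikov~\cite{ghomi-tabachnikov}, to lower bounds for $4$-regular maps by Frick \& Harrison~\cite{frick-harrison}, and to counterexamples for hyperplane mass partitions by Frick~\cite{frick}. The passage to complex coefficients needs more than nonsingularity. It rests on part~(3) of Theorem~\ref{thm:bilinear} and on a uniform estimate for four points on a sphere, Lemma~\ref{lem:moments}.

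\section{Real $4$-regular maps}

In this section we prove the following theorem. Since $\RR^d$ embeds into $S^d$, it also gives $4$-regular maps on~$\RR^d$.

\begin{theorem}\label{thm:real}
Let $d\ge1$ be an integer. There is a $4$-regular map $S^d\to\RR^N$ for
\[
N=\begin{cases}3d+4-\alpha(d),& d\text{ odd},\\ 3d+5-\alpha(d),& d\text{ even}.\end{cases}
\]
\end{theorem}

\begin{corollary}
For $k=4$ the bound~\eqref{eq:BLZ} fails whenever $\alpha(d)\ge5$, and whenever $d$ is odd and $\alpha(d)\ge4$. In particular, it fails for a set of dimensions $d$ of density one.
\end{corollary}

The table lists some values.
\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $d=15$ & $d=31$ & $d=63$ & $d=255$ & $d=1023$\\ \hline
$3d+1$ & $46$ & $94$ & $190$ & $766$ & $3070$\\
Theorem~\ref{thm:real} & $45$ & $92$ & $187$ & $761$ & $3063$\\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{Definition and first bounds}

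\begin{definition}[Regular maps, nonsingular maps]\
\begin{enumerate}[(1)]
\item A continuous map $f\colon X\to\RR^N$ is \textbf{$k$-regular} if $f(x_1),\dots,f(x_k)$ are linearly independent whenever $x_1,\dots,x_k\in X$ are distinct.
\item A bilinear map $B\colon V\times V\to Y$ of real vector spaces is \textbf{nonsingular} if $B(a,b)=0$ implies $a=0$ or $b=0$.
\end{enumerate}
\end{definition}

By~\cite[Theorem~1.3]{BJJM} there is a $4$-regular map $\RR^d\to\RR^{3d+1}$ for every~$d$, and by~\cite{chisholm} this is optimal when $d$ is a power of~$2$.

\begin{example}\label{ex:hopf}
Multiplication of complex polynomials of degree at most $n$ is a nonsingular symmetric bilinear map $\RR^{2n+2}\times\RR^{2n+2}\to\RR^{4n+2}$. This example is due to Hopf~\cite{hopf}; see~\cite{wang-xu} for its role in phase retrieval.
\end{example}

\subsection{A bilinear criterion}

\begin{lemma}\label{lem:real-criterion}
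Let $B\colon V\times V\to Y$ be a nonsingular symmetric bilinear map. Suppose that $\varphi\colon Y\to\RR$ is linear and that $\varphi\circ B$ is positive definite. Then
\[
f(x)=\bigl(x,B(x,x)\bigr)\in V\oplus Y
\]
is $4$-regular on the ellipsoid $\{x\in V:\varphi(B(x,x))=1\}$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j=1}^4\lambda_jf(x_j)=0$ is a nontrivial relation among distinct points of the ellipsoid. Then $\sum\lambda_jx_j=0$, and applying $\varphi$ gives $\sum\lambda_j=0$. No point of an ellipsoid is a convex combination of other points of it. So two of the $\lambda_j$ are positive and two are negative. After renumbering and scaling, $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2=1=-\lambda_3-\lambda_4$. Put
\begin{gather*}
y=\lambda_1x_1+\lambda_2x_2=-\lambda_3x_3-\lambda_4x_4,\\
u=\sqrt{\lambda_1\lambda_2}\,(x_1-x_2),\qquad w=\sqrt{\lambda_3\lambda_4}\,(x_3-x_4).
\end{gather*}
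Expanding gives
\begin{align*}
\lambda_1B(x_1,x_1)+\lambda_2B(x_2,x_2)&=B(y,y)+B(u,u),\\
-\lambda_3B(x_3,x_3)-\lambda_4B(x_4,x_4)&=B(y,y)+B(w,w).
\end{align*}
Hence $B(u+w,u-w)=0$, and so $u=\pm w$. The chords $x_1x_2$ and $x_3x_4$ are therefore parallel, and both contain~$y$. This puts four points of the ellipsoid on a line, which is impossible.
\end{proof}

To get below $3d+1$ we need a smaller target than in Example~\ref{ex:hopf}. Let $P_n$ be the space of complex polynomials $a=\sum_ja_js^j$ of degree at most~$n$. We regard it as a real vector space of dimension $2n+2$, with inner product $\langle a,b\rangle=\Re\sum_ja_j\bar b_j$. Let
\[
W_n=\{a\in P_n:a_0=0\}.
\]
All spans in this paper are real. Part~(3) of the next theorem will be used only in Section~\ref{sec:complex}.

\begin{theorem}\label{thm:bilinear}
Let $n\ge0$. There are a real vector space $Y$ of dimension $4n+4-\alpha(n)$ and a symmetric $\RR$-bilinear map $B\colon P_n\times P_n\to Y$ with the following properties.
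\begin{enumerate}[\rm(1)]
\item The map $B$ is nonsingular.
\item The form $\varphi\circ B$ is positive definite for some linear map $\varphi\colon Y\to\RR$.
\item There are a hyperplane $Y_0\subset Y$ containing $B(W_n,W_n)$ and an injective linear map $\iota\colon W_n\to Y_0$ such that
\[
B(a,b)\notin\iota(\spn\{a,b\})\qquad\text{for all orthonormal }a,b\in W_n.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:real} follows. Take $n=\lfloor d/2\rfloor$, restrict $B$ to a $(d+1)$-dimensional subspace of $P_n$, and apply Lemma~\ref{lem:real-criterion}. The target has dimension $d+1+4n+4-\alpha(n)$. This is the stated value, since $\alpha(n)=\alpha(d)-1$ for odd $d$ and $\alpha(n)=\alpha(d)$ for even~$d$.

\subsection{Proof of Theorem~\ref{thm:bilinear}}

The proof has three steps. We first define a symmetric map $H$ whose only nontrivial zeros are the pairs $(a,b)$ with $b\in i\RR a$. We then find a second map $L$ that removes these zeros, and finally take $B=H+\eps L$.

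\medskip
\noindent\textbf{Step 1.}
Put $a_j=0$ for $j<0$ and for $j>n$. For $t\ge0$ define
\[
R_t(a,b)=\Re\sum_{j+l=t}a_j\bar b_l .
\]
For $t\ge1$ write $t=qT$, with $q\in\{1,2,4,\dots\}$ and $T$ odd, and define
\[
S_t(a,b)=\Im\sum_{I+J=T}(-1)^J\sum_{l=0}^{q-1}a_{qI+l}\,\bar b_{qJ+l}.
\]
These forms are symmetric. For $S_t$, exchanging $a$ with $b$ and $I$ with $J$ conjugates each product, and it changes the sign $(-1)^J$ because $T$ is odd.

The form $S_{qT}$ vanishes identically unless $T<2\lfloor n/q\rfloor$. The number of indices $t=qT\ge 1$ that satisfy this inequality is
\[
\sum_{q=1,2,4,\dots}\lfloor n/q\rfloor=2n-\alpha(n).
\]
Let $H\colon P_n\times P_n\to Y=\RR^{4n+4-\alpha(n)}$ be the map whose coordinates are these $2n-\alpha(n)$ forms, together with $S_{2n+1}$ and $R_0,\dots,R_{2n+2}$. We name the coordinates of $Y$ accordingly. The forms $S_{2n+1}$, $R_{2n+1}$ and $R_{2n+2}$ are zero; their coordinates are reserved for Step~2.

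The definitions give $H(za,b)=H(a,\bar zb)$ for $z\in\CC$. Together with symmetry this implies $H(a,ia)=0$. They also give
\begin{equation}\label{eq:degree}
R_t(a,b)=S_t(a,b)=0\qquad\text{for }t>\deg a+n.
\end{equation}

\begin{lemma}\label{lem:hermitian}
Let $a,b\in P_n$ with $a\ne0$, and suppose that all coordinates of $H(a,b)$ other than $R_0$ vanish. If $R_0(a,b)=0$, or if $a$ is not constant, then $b\in i\RR a$.
\end{lemma}

\begin{proof}
Let $e=\deg a$, and let $\bar a$ be the polynomial with conjugate coefficients. Expand $b/a$ as a Laurent series in $s^{-1}$ and write $b/a=u+iv$, where $u$ and $v$ have real coefficients. Since $a\bar a$ has real coefficients,
\[
u\,a\bar a=\sum_tR_t(a,b)s^t=R_0(a,b).
\]
Under either hypothesis, $ua=R_0(a,b)/\bar a$ contains only negative powers of~$s$. Therefore
\begin{equation}\label{eq:b}
b_j=(iva)_j\qquad\text{for all }j\ge0 .
\end{equation}
Terms of $v$ with exponent less than $-e$ do not affect~\eqref{eq:b}, and we delete them. We remove the constant term of $v$ by subtracting a real multiple of $ia$ from~$b$, which does not change $H(a,b)$. Now $v=\sum_{\delta\in\Delta}v_\delta s^\delta$, where $\Delta$ is a finite set of nonzero integers $\delta\ge-e$ and all $v_\delta$ are real and nonzero. We must show that $\Delta$ is empty.

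Suppose it is not. Let $q$ be the largest power of $2$ that divides every element of~$\Delta$, and let $\delta_0$ be the largest element of $\Delta$ with $\delta_0/q$ odd. Put
\[
K=\lfloor e/q\rfloor,\qquad T=2K+\delta_0/q .
\]
The integer $\delta_0/q$ is at least $-K$. So $T$ is odd and $T\ge K\ge0$.

Cut $a$ into blocks $A_I=(a_{qI},\dots,a_{qI+q-1})\in\CC^q$. Then $A_K\ne0$, and $A_I=0$ unless $0\le I\le K$. Using the real inner product on $\CC^q$, define
\[
\sigma(U)=\sum_{I+J=U}(-1)^J\langle A_I,A_J\rangle .
\]
For odd $U$ the terms cancel in pairs, so $\sigma(U)=0$. Also $\sigma(U)=0$ for $U>2K$, while $\sigma(2K)=(-1)^K|A_K|^2\ne0$.

Every nonzero term of $S_{qT}(a,b)$ has $I\le K$, and hence $J=T-I\ge0$. We may therefore substitute~\eqref{eq:b}, which gives
\[
S_{qT}(a,b)=-\sum_{\delta\in\Delta}(-1)^{\delta/q}\,v_\delta\,\sigma(T-\delta/q).
\]
If $\delta/q$ is even, then $T-\delta/q$ is odd. If $\delta/q$ is odd and $\delta<\delta_0$, then $T-\delta/q>2K$. Only $\delta=\delta_0$ contributes, and $S_{qT}(a,b)=\pm v_{\delta_0}|A_K|^2\ne0$. Every form $S_t$ that is not identically zero is a coordinate of~$H$, so this contradicts the hypothesis.
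\end{proof}

\medskip
\noindent\textbf{Step 2.}
Let $Y_0\subset Y$ be the hyperplane on which the coordinate $R_0$ vanishes.

\begin{lemma}\label{lem:correction}
There is a symmetric $\RR$-bilinear map $L\colon P_n\times P_n\to Y_0$ such that $L(a,ia)\notin H(a,P_n)$ for every $a\ne0$.
\end{lemma}

\begin{proof}
Define the symmetric $\RR$-bilinear map $\ell\colon\CC^2\times\CC^2\to\CC\times\RR=\RR^3$ by
\[
\ell(z,w)=\bigl(z_1w_1+\bar z_2\bar w_2,\ \Im(z_1w_2+z_2w_1)\bigr).
\]
Then $\ell(z,iz)=\bigl(i(z_1^2-\bar z_2^2),\,2\Re(z_1z_2)\bigr)$. If the first entry vanishes, then $z_1=\pm\bar z_2$ and the second entry is $\pm2|z_2|^2$. So $\ell(z,iz)\ne0$ for $z\ne0$.

For $0\le j\le\lfloor n/2\rfloor$ put $a^{(j)}=(a_{n-2j},a_{n-2j-1})\in\CC^2$. Define $L(a,b)$ by placing $\ell(a^{(j)},b^{(j)})$ in the coordinates
\[
R_{2n-2j+1},\qquad R_{2n-2j+2},\qquad S_{2n-2j+1},
\]
and zero in all others. These triples are pairwise disjoint sets of coordinates of~$Y$, and none contains~$R_0$.

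Given $a\ne0$, let $j$ be the least index with $a^{(j)}\ne0$. Then $\deg a\le n-2j$. By~\eqref{eq:degree}, every vector in $H(a,P_n)$ vanishes in the $j$-th triple of coordinates. The vector $L(a,ia)$ does not.
\end{proof}

\medskip
\noindent\textbf{Step 3.}
By Lemmas~\ref{lem:hermitian} and~\ref{lem:correction}, for $a\ne0$ the linear map
\[
(ia)^\perp\oplus\RR\longrightarrow Y,\qquad(c,\theta)\longmapsto H(a,c)+\theta L(a,ia)
\]
is injective. By compactness there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:coercive}
|H(a,c)+\theta L(a,ia)|\ \ge\ \kappa\,(|c|+|\theta|)\qquad\text{whenever }|a|=1,\ c\perp ia,\ \theta\in\RR .
\end{equation}
We show that $B=H+\eps L$ has the three properties for all sufficiently small $\eps>0$. Below, $C$ denotes a constant that depends only on~$n$.

\smallskip
(1) Let $|a|=1$ and write $b=\tau ia+c$ with $\tau\in\RR$ and $c\perp ia$. Then
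\[
B(a,b)=H(a,c)+\eps\tau L(a,ia)+\eps L(a,c).
\]
By~\eqref{eq:coercive}, $|B(a,b)|\ge(\kappa-C\eps)|c|+\kappa\eps|\tau|$. For small $\eps$ this is positive unless $b=0$.

\smallskip
(2) We have $\sum_{t=0}^{2n}R_t(a,a)/(t+1)=\int_0^1|a(s)|^2\,ds$. This gives a linear map $\varphi$ for which $\varphi\circ H$ is positive definite. Then so is $\varphi\circ B$ for small~$\eps$.

\smallskip
(3) Define $\iota(w)=H(w,1)$ for $w\in W_n$. Both $\iota(W_n)$ and $B(W_n,W_n)$ lie in~$Y_0$. If $\iota(w)=0$ with $w\ne0$, then Lemma~\ref{lem:hermitian} gives $1\in i\RR w$, which is impossible because $w_0=0$. So $\iota$ is injective.

Suppose that the remaining assertion fails for a sequence of values $\eps\to0$. Omitting the index of the sequence, we have orthonormal $a,b\in W_n$ and $\xi,\eta\in\RR$ with
\begin{equation}\label{eq:bad}
H(a,b)+\eps L(a,b)+\iota(\xi a+\eta b)=0 .
\end{equation}
Since $\iota$ is injective, $\xi$ and $\eta$ are bounded. Pass to a subsequence on which $(a,b,\xi,\eta)$ converges to $(a^*,b^*,\xi^*,\eta^*)$. In the limit,~\eqref{eq:bad} becomes
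\[
H(a^*+\eta^*,\,b^*+\xi^*)=\xi^*\eta^*H(1,1).
\]
The only nonzero coordinate of $H(1,1)$ is $R_0$, and $a^*+\eta^*$ is not constant. Lemma~\ref{lem:hermitian} gives $b^*+\xi^*\in i\RR(a^*+\eta^*)$. Discarding constant terms, we get $b^*=\pm ia^*$.

Along the subsequence write $b=\tau ia+c$ with $c\in W_n$ and $c\perp ia$. Then $c\to0$ and $|\tau|\to1$. Put $z=\xi+i\tau\eta$, so that $\xi a+\eta b=za+\eta c$. Since $\iota(za)=H(a,\bar z)$, equation~\eqref{eq:bad} reads
\[
H(a,c+\bar z)+\eps\tau L(a,ia)=-\eps L(a,c)-\eta\,\iota(c).
\]
Constants are orthogonal to $W_n$. Hence $c+\bar z\perp ia$ and $|c+\bar z|\ge|z|\ge|\tau\eta|$. By~\eqref{eq:coercive} the left side has norm at least $\kappa|\tau|(|\eta|+\eps)$. The right side has norm at most $C|c|(|\eta|+\eps)$. Thus $\kappa|\tau|\le C|c|$, which contradicts $c\to0$ and $|\tau|\to1$.

This proves Theorem~\ref{thm:bilinear}, and with it Theorem~\ref{thm:real}.\qed

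\section{Complex $4$-regular maps}\label{sec:complex}

We now prove the complex counterpart of Theorem~\ref{thm:real}.

\begin{theorem}\label{thm:complex}
Let $m\ge1$ be an integer. There is a complex $4$-regular map $S^{2m}\to\CC^N$, and hence a complex $4$-regular map $\CC^m\to\CC^N$, for
\[
N=3m+5-\lfloor\alpha(m+1)/2\rfloor .
\]
\end{theorem}

\begin{corollary}
For $k=4$ the conjectured bound $N\ge m(k-1)+1$ of~\cite{BJJM} fails whenever $\alpha(m+1)\ge10$. In particular, it fails for $m=1022$ and for a set of dimensions $m$ of density one.
\end{corollary}

\subsection{Definition and first bounds}

\begin{definition}[Complex regular maps]
A continuous map $f\colon X\to\CC^N$ is \textbf{complex $k$-regular} if $f(x_1),\dots,f(x_k)$ are linearly independent over $\CC$ whenever $x_1,\dots,x_k\in X$ are distinct.
\end{definition}

As in~\cite{BCLZ} and in the conjecture of~\cite{BJJM}, the map need not be holomorphic, and our examples are not. A complex $4$-regular map $\CC^m\to\CC^{3m+1}$ exists for every $m$ by~\cite[Theorem~1.3]{BJJM}.

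A real $k$-regular map to $\RR^N\subset\CC^N$ is also complex $k$-regular. Applied to Theorem~\ref{thm:real}, however, this gives a target of complex dimension about~$6m$. To halve this number we must use both the real and the imaginary part of almost every coordinate.

\subsection{A bilinear criterion}

Let $V$ be a Euclidean space and $V_\CC$ its complexification. We use the induced Hermitian norms on $V_\CC$ and on $V_\CC\otimes_\CC V_\CC$.

\begin{lemma}\label{lem:complex-criterion}
Let $B'\colon V\times V\to V$ and $B''\colon V\times V\to\CC^M$ be symmetric $\RR$-bilinear maps. Suppose that there is no orthonormal pair $a,b\in V$ with
\[
B'(a,b)\in\spn\{a,b\}\qquad\text{and}\qquad B''(a,b)=0 .
\]
Then for all sufficiently small $\eps>0$ the map
\[
f(x)=\bigl(1,\ x+i\eps B'(x,x),\ B''(x,x)\bigr)\in\CC\oplus V_\CC\oplus\CC^M
\]
is complex $4$-regular on the unit sphere of~$V$.
\end{lemma}

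The proof uses the following estimate. It says that four complex weights on a sphere with sum zero and small first moment have a second moment close to a real tensor of rank at most two, up to a phase. The constant does not deteriorate when the points approach each other.

\begin{lemma}\label{lem:moments}
Let $x_1,\dots,x_4\in V$ be distinct unit vectors, and let $\lambda_1,\dots,\lambda_4\in\CC$ satisfy $\sum\lambda_j=0$ and $\lambda_4\in\RR$. Put
\[
\mu=\sum_j\lambda_jx_j,\qquad\omega=\sum_j\lambda_j\,x_j\otimes x_j .
\]
Then there are orthonormal $a,b\in V$ and $r\in\RR$ such that
\[
\Im\mu\in\spn\{a,b\}\qquad\text{and}\qquad|\omega-r(a\otimes b+b\otimes a)|\le13\,|\mu| .
\]
\end{lemma}

\begin{proof}
The points $x_1,x_2,x_3$ span an affine plane. Let $E$ be the parallel plane through the origin. In the rest of the proof all sums run over $j=1,2,3$. Write
\[
x_4=y+h,\qquad y=\sum c_jx_j,\qquad\sum c_j=1,\qquad h\perp E .
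\]
Then $|h|\le2$ and $|y|\le3$. Put $\tau_j=\lambda_j+\lambda_4c_j$ and $\mu'=\sum\tau_jx_j$. Since $\sum\tau_j=0$, we have $\mu'\in E_\CC$. Thus $\mu=\mu'+\lambda_4h$ is an orthogonal decomposition, and
\[
|\mu'|\le|\mu|,\qquad|\lambda_4h|\le|\mu|,\qquad\Im\mu=\Im\mu'\in E .
\]
Now decompose
\begin{equation}\label{eq:three}
\omega=\lambda_4\omega_1+\lambda_4(x_4\otimes x_4-y\otimes y)+\sum\tau_j\,x_j\otimes x_j,
\end{equation}
where
\[
\omega_1=y\otimes y-\sum c_j\,x_j\otimes x_j=-\sum c_j\,(x_j-y)\otimes(x_j-y).
\]

The tensor $\omega_1$ is real and symmetric, and it lies in $E\otimes E$. Its trace is $|y|^2-1$, which has absolute value at most $4|h|$. Its traceless part in $E\otimes E$ is a real multiple of $a\otimes b+b\otimes a$ for a suitable orthonormal basis $a,b$ of~$E$. So the first term of~\eqref{eq:three} is within $4|\mu|$ of $r(a\otimes b+b\otimes a)$ for some $r\in\RR$. The second term equals $\lambda_4(h\otimes x_4+y\otimes h)$ and has norm at most~$4|\mu|$.

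It remains to bound the third term by $5|\mu'|$. Treating real and imaginary parts separately, we may assume that the $\tau_j$ are real. The circle through $x_1,x_2,x_3$ has center $o$ with $|o|\le1$ and radius $\rho\in(0,1]$. Write $x_j=o+z_j$ with $z_j\in E$. Then $\mu'=\sum\tau_jz_j$ and
\[
\sum\tau_j\,x_j\otimes x_j=o\otimes\mu'+\mu'\otimes o+\sum\tau_j\,z_j\otimes z_j .
\]
The last tensor is traceless. If we identify $E$ isometrically with the complex plane, its norm is $|\sum\tau_jz_j^2|/\sqrt2$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $z_1,z_2,z_3$. Dividing $z_j^3=e_1z_j^2-e_2z_j+e_3$ by $z_j$ gives
\[
z_j^2=e_1z_j-e_2+e_3\rho^{-2}\bar z_j .
\]
Since $|e_1|\le3$ and $|e_3\rho^{-2}|\le1$, we get $|\sum\tau_jz_j^2|\le4|\mu'|$. Hence the third term has norm at most $(2+2\sqrt2)|\mu'|\le5|\mu'|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complex-criterion}]
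By compactness there is a constant $\kappa>0$ such that all orthonormal pairs satisfy
\begin{equation}\label{eq:gap}
\dist\bigl(B'(a,b),\spn\{a,b\}\bigr)+|B''(a,b)|\ \ge\ \kappa .
\end{equation}
Extend $B'$ and $B''$ to $\CC$-linear maps on $V_\CC\otimes_\CC V_\CC$. All implied constants below depend only on $B'$ and~$B''$.

Suppose that $\sum_{j=1}^4\lambda_jf(x_j)=0$ for distinct unit vectors $x_j$ and $\lambda_j\in\CC$. After multiplying by a complex number of modulus one, $\lambda_4$ is real. In the notation of Lemma~\ref{lem:moments} the relation says
\[
\sum\lambda_j=0,\qquad\mu=-i\eps B'(\omega),\qquad B''(\omega)=0 .
\]
That lemma gives $\omega=r(a\otimes b+b\otimes a)+\omega'$ with $|\omega'|\le13|\mu|=O(\eps|\omega|)$. It also shows that $\Re B'(\omega)=-\eps^{-1}\Im\mu$ lies in $\spn\{a,b\}$. Therefore
\[
2rB'(a,b)+\Re B'(\omega')\in\spn\{a,b\},\qquad2rB''(a,b)=-B''(\omega').
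\]
By~\eqref{eq:gap}, $|r|=O(|\omega'|)$. It follows that $|\omega|=O(\eps|\omega|)$. For small $\eps$ this forces $\omega=0$, and then $\mu=0$.

The real and imaginary parts of $(\lambda_1,\dots,\lambda_4)$ are thus real linear relations among the vectors $(x_j,x_j\otimes x_j)$. These vectors are independent, by Lemma~\ref{lem:real-criterion} applied to the symmetrized tensor product and the trace. Hence all $\lambda_j$ vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}

Apply Theorem~\ref{thm:bilinear} with $n=m+1$. Choose a subspace $V\subset W_n$ of dimension $2m+1$ and a complement $Z$ of $\iota(V)$ in~$Y_0$. Then
\[
\dim Z=4n+3-\alpha(n)-(2m+1)=2m+6-\alpha(m+1).
\]
So we may regard $Z$ as a real subspace of $\CC^M$, where $M=m+3-\lfloor\alpha(m+1)/2\rfloor$. For $a,b\in V$ write
\[
B(a,b)=\iota\bigl(B'(a,b)\bigr)+B''(a,b),\qquad B'(a,b)\in V,\quad B''(a,b)\in Z .
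\]
By Theorem~\ref{thm:bilinear}\,(3), the maps $B'$ and $B''$ satisfy the hypothesis of Lemma~\ref{lem:complex-criterion}. We obtain a complex $4$-regular map from $S^{2m}$ to a space of complex dimension
\[
1+(2m+1)+M=3m+5-\lfloor\alpha(m+1)/2\rfloor .
\]
This proves Theorem~\ref{thm:complex}.\qed

\section{Stably $k$-regular maps}

In this section $k\ge4$ is arbitrary. We prove a lower bound that comes from the second derivative of the map. For even $k$ that is not a power of $2$, it exceeds~\eqref{eq:BLZ} by an amount that grows linearly with~$d$.

\begin{theorem}\label{thm:stable}
Let $k\ge4$, $p=\lfloor k/2\rfloor-1$, and $d=2^t+p$ with $2^t\ge2p$. There is no stably $k$-regular map $\RR^d\to\RR^N$ for
\[
N\le(2p+1)d-2p^2-\tbinom p2 .
\]
\end{theorem}

Together with Example~\ref{ex:stable} this determines the leading term for even~$k$.

\begin{corollary}
Let $k\ge4$ be even and $d=2^t+k/2-1$ with $2^t\ge k-2$. The least $N$ that admits a stably $k$-regular map $\RR^d\to\RR^N$ satisfies
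\[
(k-1)d-k^2\ <\ N\ \le\ (k-1)d+k .
\]
\end{corollary}

For instance, when $k=6$ and $d=2^t+2\ge6$, Theorem~\ref{thm:stable} gives $N\ge5d-8$. The right side of~\eqref{eq:BLZ} is only $4d+2$.

\subsection{Definition and first bounds}

\begin{definition}[Stably regular maps]
A $C^2$ map $f\colon\RR^d\to\RR^N$ is \textbf{stably $k$-regular} (at the origin) if, for every polynomial map $g\colon\RR^d\to\RR^N$ of degree at most two with sufficiently small coefficients, $f+g$ is $k$-regular on some neighborhood of the origin.
\end{definition}

The neighborhood may depend on~$g$. Vassiliev~\cite{vassiliev} used a stability hypothesis of a similar kind for neighborly embeddings. The next example is a short version of the construction in~\cite{BJJM}.

\begin{example}\label{ex:stable}
Let $\nu\colon\RR^d\to\RR^D$ list all monomials of degree at most $k-1$. This map is $k$-regular. The closure $\Gamma$ of the set of all sums $\sum_{j=1}^k\lambda_j\nu(x_j)$ with $x_1=0$ is a semialgebraic cone of dimension at most $N=(k-1)d+k$. A generic linear map $\pi\colon\RR^D\to\RR^N$ therefore satisfies $\ker\pi\cap\Gamma=\{0\}$, and this is an open condition on~$\pi$.

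There are linear maps $T_y$ with $\nu(x+y)=T_y\nu(x)$, and $T_y$ tends to the identity as $y\to0$. So $\pi T_y$ satisfies the same condition for small~$y$, which shows that $\pi\circ\nu$ is $k$-regular near the origin. Adding a small polynomial map of degree at most two amounts to perturbing~$\pi$. Hence $\pi\circ\nu$ is stably $k$-regular.
\end{example}

\subsection{A topological criterion}

Let $p=\lfloor k/2\rfloor-1\le d$, and let $\gamma$ be the tautological bundle over the Grassmannian $G_p(\RR^d)$. For a $p$-plane $E$ put
\[
\eta_E=\spn\{e\otimes v+v\otimes e:\ e\in E,\ v\in\RR^d\}\ \subset\ \Sym^2\RR^d .
\]
The symmetrization map $E\otimes\RR^d\to\eta_E$ has kernel $\Lambda^2E$. So these spaces form a vector bundle $\eta$ of rank $pd-\binom p2$ with
\begin{equation}\label{eq:eta}
\eta\oplus\Lambda^2\gamma\cong d\,\gamma .
\end{equation}

\begin{lemma}\label{lem:stable-criterion}
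If there is a stably $k$-regular map $\RR^d\to\RR^N$, then $\eta$ embeds into the trivial bundle of rank $N-d-1$.
\end{lemma}

\begin{proof}
Let $f$ be such a map. Near the origin it induces an injective map to $\RR\mathrm P^{N-1}$, so $N\ge d+1$. After a small affine perturbation, $f(0),\partial_1f(0),\dots,\partial_df(0)$ span a subspace $U$ of dimension $d+1$. The second derivative at the origin induces a linear map
\[
Q\colon\Sym^2\RR^d\longrightarrow\RR^N/U .
\]
Small quadratic perturbations of $f$ move $Q$ through an open set of linear maps. The group $\mathrm{GL}_d(\RR)$ has finitely many orbits on $\Sym^2\RR^d$. By parametric transversality we may therefore assume that $0$ is a regular value of the restriction of $Q$ to every nonzero orbit. The perturbed map $f$ is still $k$-regular near the origin.

We claim that $Q$ is injective on every $\eta_E$. Suppose that $Q(\omega)=0$ with $0\ne\omega\in\eta_E$. The tensor $\omega$ is a sum of $p$ tensors $e\otimes v+v\otimes e$. So it has $p_+\le p$ positive and $p_-\le p$ negative eigenvalues. Choose simplices in its positive and negative spectral subspaces, with vertex sets $X_\pm$ of size $p_\pm+1$, such that
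\[
\avg_{x\in X_\pm}x=0,\qquad\avg_{x\in X_+}x\otimes x-\avg_{x\in X_-}x\otimes x=\omega .
\]
Suitable linear images of regular simplices have these properties. The sets $X_+$ and $X_-$ are disjoint, since $0\in X_\pm$ only if $p_\pm=0$.

For $c\in\RR$, $w\in\RR^d$ and $A\in\mathrm{GL}_d(\RR)$ define
\[
\Phi_\eps(c,w,A)=\eps^{-2}\Bigl((1+\eps^2c)\avg_{x\in X_+}f(\eps Ax+\eps^2w)-\avg_{x\in X_-}f(\eps Ax)\Bigr).
\]
By Taylor's theorem, as $\eps\to0$ these maps converge locally uniformly to
\[
\Phi_0(c,w,A)=c\,f(0)+Df(0)\,w+\tfrac12D^2f(0)\bigl((A\otimes A)\omega\bigr).
\]
Since $Q(\omega)=0$, the map $\Phi_0$ has a zero of the form $(c_0,w_0,\mathrm{id})$. It is a submersion there: varying $c$ and $w$ gives~$U$, and varying $A$ gives $\RR^N/U$. On a small $N$-ball transverse to its zero set, $\Phi_0$ has degree $\pm1$. Hence $\Phi_\eps$ has a zero in that ball for all small~$\eps$.

Such a zero is a nontrivial linear relation among the values of $f$ at $p_++p_-+2\le k$ points. For small $\eps$ these points are distinct and close to the origin. This contradicts $k$-regularity.
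\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

Put $m=2^t$, so that $d=m+p$, and restrict all bundles to $G=G_p(\RR^m)$. We show that the dual Stiefel--Whitney class $\overline w(\eta)$ is nonzero in the top degree $p(m-p)$.

Let $x_1,\dots,x_p$ be the Stiefel--Whitney roots of $\gamma$ on its flag bundle. Each is pulled back from $\RR\mathrm P^{m-1}$, so $x_j^m=0$. Since $m$ is a power of~$2$, we get $w(\gamma)^m=1$. By~\eqref{eq:eta},
\[
\overline w(\eta)=F(x)\prod_{j=1}^p(1+x_j)^{-p},\qquad\text{where}\quad F(x)=\prod_{j<l}(1+x_j+x_l).
\]
For partitions with at most $p$ parts, we use three standard facts about the Schur polynomials $s_\lambda$; see~\cite{fulton}, and~\cite{borel-haefliger} for the passage from complex to real Grassmannians.
\begin{itemize}
\item In $H^*(G;\FF_2)$ we have $\langle s_\lambda(x)s_\mu(x),[G]\rangle=1$ if $\lambda_j+\mu_{p+1-j}=m-p$ for all~$j$, and the pairing is zero otherwise.
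\item For such complementary partitions, $s_\lambda(1,\dots,1)=s_\mu(1,\dots,1)$.
\item By the Cauchy identity, $\prod_j(1-x_j)^{-p}=\sum_\mu s_\mu(1,\dots,1)\,s_\mu(x)$.
\end{itemize}
Write $F=\sum_\lambda c_\lambda s_\lambda$ with integers~$c_\lambda$. Since $F$ has degree $p-1$ in each variable, only partitions with $\lambda_1\le p-1\le m-p$ occur. Each of them has a complementary partition. Modulo~$2$ we obtain
\[
\langle\overline w(\eta),[G]\rangle=\sum_\lambda c_\lambda\,s_\lambda(1,\dots,1)=F(1,\dots,1)=3^{\binom p2}=1 .
\]
So every inverse of $\eta$ has rank at least $p(m-p)=p(d-2p)$. If a stably $k$-regular map $\RR^d\to\RR^N$ exists, Lemma~\ref{lem:stable-criterion} now gives
\[
N-d-1\ \ge\ pd-\tbinom p2+p(d-2p).
\]
This proves Theorem~\ref{thm:stable}.\qed

\end{document}
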